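\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ex}[thm]{Example}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{thm}

\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\ft{\mathfrak{t}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Trace}{Tr}

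\begin{document}

\title[Sharp conditions for the Huneke--Wiegand conjecture for Burch ideals]{Sharp conditions for the conjecture of Huneke and Wiegand for Burch ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a Burch ideal $I$ of a one-dimensional local domain satisfies the conclusion of a conjecture of Huneke and Wiegand, namely that $I\otimes_RI^{\ast}$ has torsion. We weaken the hypothesis of a theorem of Celikbas and Kobayashi in two ways, and we prove the conjecture for all Burch modules over nearly Gorenstein domains. We then construct Burch ideals, including a reflexive one, for which the conjecture fails. These examples show that our numerical bounds are optimal.
\end{abstract}

\maketitle

\section{Introduction}

In this paper $R$ is a commutative Noetherian local ring with maximal ideal $\m$ and residue field $k$. Modules are finitely generated unless we say otherwise, $M^{\ast}$ stands for $\Hom_R(M,R)$, and $\mu(M)$ is the minimal number of generators of $M$.

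Our subject is the following form of a conjecture that originates in \cite{HW}.

\begin{conj}[Huneke and Wiegand]\label{HWC}
Over a one-dimensional local domain $R$, the module $I\otimes_RI^{\ast}$ has nonzero torsion for every non-principal ideal $I$.
\end{conj}

The conjecture was recently disproved by Pham \cite{Ph} and by Christensen, Gerko and Iyengar \cite{CGI}, with two-generated ideals over Gorenstein domains. What remains is to decide which ideals satisfy it. A natural class to consider is that of \emph{Burch ideals} \cite{DKT}, defined by the condition $\m(I:_R\m)\neq\m I$. Extending \cite{CGTT}, Celikbas and Kobayashi \cite[1.2]{CK} proved the conjecture for $I$ whenever there is an ideal $J$ with
\[
(I:_RJ)=(\m I:_R\m J)\qquad\text{and}\qquad 0\neq I\subseteq \m J.
\]
If the inclusion is relaxed to $J\nsubseteq I$, one obtains exactly the Burch ideals; see Remark \ref{rmkburch}. They also observed that an affirmative answer to their question \cite[3.4]{CK} would give the conjecture for all Burch ideals. Dey and Kobayashi \cite[7.4]{DK} later treated modules of the form $\m X$ and certain weakly $\m$-full submodules. Celikbas, Dey, Kobayashi, Matsui and Sadeghi \cite[1.2 and 1.3]{CDKMS} showed that a nonfree torsion-free Burch module with rank has nontrivial self-extensions, which settles the Burch case when $R$ is Gorenstein. To our knowledge, the Burch case has remained open over other rings.

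Our aim is to extend these results and to show where such extensions must stop. Recall that a Cohen--Macaulay ring $R$ with a canonical module $\omega$ is \emph{nearly Gorenstein} if the trace ideal $\tr(\omega)$ contains $\m$, that is, if $R/\tr(\omega)$ has length at most one \cite{HHS}.

\begin{thm}\label{thmA}
Let $R$ be a one-dimensional local domain, let $I$ be a non-principal ideal, and let $J$ be an ideal with $(I:_RJ)=(\m I:_R\m J)$. Then $I\otimes_RI^{\ast}$ has nonzero torsion in each of the following cases.
\begin{enumerate}[\rm(i)]
\item The module $(I+\m J)/\m J$ is cyclic.
\item $J$ is not contained in the integral closure $\overline{I}$ of $I$.
\item $J\nsubseteq I$ and $R$ is nearly Gorenstein.
\end{enumerate}
\end{thm}

The theorem of Celikbas and Kobayashi is the case where the module in (i) is zero. Part (i) covers every non-principal ideal of the form $\m K+Ry$, and in particular every two-generated Burch ideal; see Corollary \ref{cortwo}. Parts (ii) and (iii) have versions for modules; see Corollaries \ref{cortensor} and \ref{corNG}. Part (iii) follows from a bound valid over any one-dimensional local domain with a canonical module: if $I\otimes_RI^{\ast}$ is torsion-free, then the Burch index of $I$ is at most the embedding dimension of $R/\tr(\omega)$; see Theorem \ref{thmtrace}.

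Our second theorem shows that the conjecture is false for Burch ideals in general.

\begin{thm}\label{thmB}
There exist complete one-dimensional local domains $R$, with non-principal Burch ideals $I$ and principal ideals $J\nsubseteq I$, such that $(I:_RJ)=(\m I:_R\m J)$ and $I\otimes_RI^{\ast}$ is torsion-free. One may require either of the following in addition.
\begin{enumerate}[\rm(i)]
\item For a prescribed $r\geq1$, the ideal $I$ has Burch index $r$, $\mu(I)=r+2$, and $\mu\big((I+\m J)/\m J\big)=2$. The ring $R$ has Cohen--Macaulay type two, and
\[
R/\tr(\omega)\cong\QQ[X_1,\dots,X_r]/(X_1^2,\dots,X_r^2).
\]
\item The ideal $I$ is reflexive, and $R/\tr(\omega)$ has length two.
\end{enumerate}
\end{thm}

Thus the conjecture holds for Burch ideals if $\mu(I)\leq2$, if $R$ has type one, or if $R/\tr(\omega)$ has length at most one. The single example with $r=1$ exceeds each of these three bounds by one. It also shows that ``cyclic'' cannot be replaced with ``two-generated'' in Theorem \ref{thmA}(i). The bound on the Burch index is attained for every $r$. Finally, Theorem \ref{thmB}(ii) shows that $\overline I$ cannot be replaced with the reflexive hull of $I$ in Theorem \ref{thmA}(ii).

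We prove parts (i) and (ii) of Theorem \ref{thmA} in Section 2, part (iii) in Section 3, and Theorem \ref{thmB} in Section 4. No computer calculation is used.

\section{Preliminaries, main results and corollaries}

When $R$ is a domain, we write $Q$ for its fraction field and $\overline R$ for its integral closure. A torsion-free module $M$ is viewed inside $M_Q=M\otimes_RQ$, which need not be finitely generated. We begin with the module version of \cite[2.1]{CK}.

\begin{dfn}
Let $M$ and $X$ be finitely generated submodules of an arbitrary $R$-module $E$. We call $M$ \emph{weakly $\m$-full with respect to $X$} if $(M:_RX)=(\m M:_R\m X)$.
\end{dfn}

\begin{rmk}\label{rmkburch}
An $\m$-primary ideal $I$ is Burch if and only if it is weakly $\m$-full with respect to some ideal $J\nsubseteq I$; compare \cite[3.2 and 3.8]{CK}. Indeed, given such a $J$, choose $c\in R$ with $cJ\nsubseteq I$ and $\m cJ\subseteq I$. Then $cJ\subseteq(I:_R\m)$ and $\m cJ\nsubseteq\m I$, so $I$ is Burch. Conversely, if $\m J\subseteq I$ and $\m J\nsubseteq\m I$, then $J\nsubseteq I$ and
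\[
(I:_RJ)=\m=(\m I:_R\m J).
\]
This applies to $J=(I:_R\m)$ when $I$ is Burch.

If a principal ideal $Ry$ of a domain is Burch, then $\m xy^{-1}=R$ for some $x$, so $\m$ is principal. Hence the ideals in \cite[1.2]{CK}, where $R$ is not regular, are non-principal.
\end{rmk}

We also use the following fact.

\begin{rmk}[{\cite[7.2]{DK}}]\label{rmkdual}
If $\depth(R)\leq1$, $M$ is torsion-free and $M^{\ast}$ is free, then $M$ is free.
\end{rmk}

\subsection*{Main results.}
For a module $N$ with minimal free resolution $(F,\partial)$, let $\fa_n(N)\subseteq\m$ be the ideal generated by the entries of $\partial_n\colon F_n\to F_{n-1}$. The next lemma is a variant of an argument that goes back to Burch \cite{Bu}; see also \cite[\S3]{CHKV} and \cite[\S2]{DK}.

\begin{lem}\label{lemtor}
Let $M$ be a submodule of an arbitrary module $E$. Assume $\Tor_n^R(N,E/M)=0$ for some $n\geq1$, and set $\fa=\fa_n(N)$. Then $\fa(M:_E\fa)=\fa M$.
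\end{lem}

\begin{proof}
Let $x\in(M:_E\fa)$ and let $u$ be a basis element of $F_n$. The class of $u\otimes x$ in $F_n\otimes E/M$ is a cycle, and hence a boundary. So $u\otimes x=(\partial_{n+1}\otimes E)(w)+v$ for some $w\in F_{n+1}\otimes E$ and $v\in F_n\otimes M$. Applying $\partial_n\otimes E$ gives $\partial_n(u)\otimes x\in F_{n-1}\otimes\fa M$. Thus every entry of $\partial_n$ multiplies $x$ into $\fa M$. The reverse inclusion is clear.
\end{proof}

The first step of the following proof is adapted from that of \cite[2.8]{CK}. No inclusion between $M$ and $X$ is assumed.

\begin{thm}\label{thmtor}
Let $M$ and $X$ be finitely generated submodules of an arbitrary module $E$. Assume:
\begin{enumerate}[\rm(i)]
\item $M$ is weakly $\m$-full with respect to $X$.
\item $\m^sX\subseteq M$ for some $s\geq0$.
\end{enumerate}
If $\Tor_n^R(N,E/M)=0$ for some $n\geq1$, then $\fa_n(N)X\subseteq\fa_n(N)M$.
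\end{thm}

\begin{proof}
Set $\fa=\fa_n(N)$, and let $s\geq 0$ be least such that $\m^s\fa X\subseteq M$. Then $\m^sX\subseteq(M:_E\fa)$, so Lemma \ref{lemtor} gives
\begin{equation}\label{eqkey}
\m^s\fa X\subseteq\fa M\subseteq\m M.
\end{equation}
If $s\geq1$, this implies $\m^{s-1}\fa\subseteq(\m M:_R\m X)=(M:_RX)$, contrary to the choice of $s$. So $s=0$, and \eqref{eqkey} is the assertion.
\end{proof}

\begin{cor}\label{cortensor}
Let $R$ be a one-dimensional local domain. Let $M$ be a torsion-free module that is weakly $\m$-full with respect to a finitely generated submodule $X$ of $M_Q$. If $N$ is nonfree and $M\otimes_RN$ is torsion-free, then $\fa_1(N)X\subseteq\fa_1(N)M$ and $X\subseteq\overline RM$.
\end{cor}

\begin{proof}
As $M_Q$ is flat, $\Tor_1^R(N,M_Q/M)$ is the torsion submodule of $N\otimes_RM$, so it vanishes. Also, $(X+M)/M$ has finite length. Hence Theorem \ref{thmtor} gives the first inclusion. By the Krull--Akizuki theorem, $\overline R$ is a semilocal Dedekind domain, and so a principal ideal domain. Since $N$ is not free, $\fa_1(N)\overline R=c\overline R$ with $c\neq0$. Therefore $cX\subseteq c\overline RM$, and we may cancel $c$.
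\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}{\rm(i)} and {\rm(ii)}]
Identify $I^{\ast}$ with $N=(R:_QI)$, and suppose $I\otimes_RN$ is torsion-free. Then $I\otimes_RN\cong IN$. By Remark \ref{rmkdual}, $N$ is not free. Set $\fa=\fa_1(N)\neq0$. Corollary \ref{cortensor} gives $\fa J\subseteq\fa I$ and $J\subseteq I\overline R\cap R\subseteq\overline I$; for the last inclusion see \cite[1.6.1]{SH}. This proves (ii).

Now assume (i), and choose $y\in I$ with $I\subseteq Ry+\m J$. Then
\[
\fa I\subseteq\fa y+\m\fa J\subseteq\fa y+\m\fa I,
\]
so $\fa I=\fa y$ by Nakayama's lemma. In particular $y\neq0$ and $y^{-1}\fa I\subseteq R$, that is, $\fa\subseteq yN$.

Let $n_1,\dots,n_s$ minimally generate $N$, so that $s\geq2$. For $v\in I$ and $i\neq j$, the equality $(vn_i)n_j-(vn_j)n_i=0$ is a relation on these generators with coefficients in $R$. Its coefficients therefore lie in $\fa$, which shows that $IN\subseteq\fa$. We obtain $IN\subseteq\fa\subseteq yN\subseteq IN$. Thus $I\otimes_RN\cong yN\cong N$, and $\mu(I)\mu(N)=\mu(N)$. So $I$ is principal, a contradiction.
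\end{proof}

\subsection*{Some corollaries.}
The first corollary extends the case $I=\m K$ treated in \cite[2.14]{CK}.

\begin{cor}\label{cortwo}
Let $R$ be a one-dimensional local domain and let $I$ be a non-principal ideal. Assume $I=\m K+Ry$ for some ideal $K$ and some $y\in R$. Then $I\otimes_RI^{\ast}$ has nonzero torsion. This applies to every Burch ideal with $\mu(I)=2$.
\end{cor}

\begin{proof}
As $I$ is not principal, $\m K\nsubseteq\m I$. By Remark \ref{rmkburch}, $I$ is weakly $\m$-full with respect to $K$, and Theorem \ref{thmA}(i) applies. If $I$ is Burch and $\mu(I)=2$, then $I/\m(I:_R\m)$ is cyclic, so we may take $K=(I:_R\m)$.
\end{proof}

\begin{ex}
Let $R=k[\![t^4,t^5,t^6]\!]$ and $I=(t^5,t^8)$. It is shown at the end of \cite[\S2]{CDKMS} that no ideal $J$ satisfies the hypotheses of \cite[1.2]{CK} for this $I$. On the other hand, for $J=(t^4)$ we have $I=\m J+Rt^5$, $\m J\nsubseteq\m I$ and $J\nsubseteq\overline I$. So both (i) and (ii) of Theorem \ref{thmA} apply.
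\end{ex}

Theorem \ref{thmtor} also gives a test for finite projective dimension over rings of any dimension.

\begin{cor}
Let $I$ be an $\m$-primary ideal that is weakly $\m$-full with respect to an ideal $J$. Assume that, for each $\p\in\Ass(R)$, the ideal $J(R/\p)$ is not integral over $I(R/\p)$. If $\Tor_n^R(N,R/I)=0$ for some $n\geq1$, then $\pd_R(N)<n$.
\end{cor}

\begin{proof}
Suppose $\fa=\fa_n(N)$ is nonzero, and choose $\p\in\Ass(\fa)\subseteq\Ass(R)$. Theorem \ref{thmtor} gives $\fa J\subseteq\fa I$. By the determinantal trick, $J$ is integral over $I$ modulo $(0:_R\fa)$, and hence modulo $\p$. This is a contradiction, so $\partial_n=0$.
\end{proof}

If $\depth(R)>0$ and $I\subseteq\m J$, then the assumption on $\Ass(R)$ holds, as one sees from a discrete valuation ring dominating $R/\p$. So this corollary contains the positive depth case of \cite[2.10]{CK}.

\section{Some relations between Burch modules and the canonical trace}

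In this section $R$ is a one-dimensional local domain. The following definition adapts the Burch index of Dao and Eisenbud \cite{DE}. We take the colon in $M_Q$, so that the index depends only on the isomorphism class of $M$.

\begin{dfn}
For a torsion-free module $M$, set
\[
M^{+}=(M:_{M_Q}\m)\qquad\text{and}\qquad\fb(M)=\{b\in\m\mid bM^{+}\subseteq\m M\}.
\]
Note that $\m^2\subseteq\fb(M)$. The \emph{Burch index} of $M$ is $\beta(M)=\dim_k\m/\fb(M)$.
\end{dfn}

\begin{rmk}\label{rmkindex}
Following \cite[3.1]{DK}, a module $M$ is \emph{Burch} if $\m(M:_X\m)\nsubseteq\m M$ for some module $X\supseteq M$. For torsion-free $M$ this is equivalent to $\beta(M)>0$. For one direction, take $X=M^{+}$. For the other, let $x\in(M:_X\m)$ and $0\neq c\in\m$. Then $x'=(cx)/c\in M_Q$ satisfies $bx'=bx$ for all $b\in\m$. In particular, Burch ideals have positive Burch index.
\end{rmk}

From now on we assume that $R$ has a canonical module $\omega$, which we take to be a fractional ideal. Then $\tr(\omega)=\omega(R:_Q\omega)$. We set $\ft=\m\cap\tr(\omega)$ and note that
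\[
\ft=\omega(\m:_Q\omega).
\]
Indeed, both sides equal $\m$ if $R$ is Gorenstein. Otherwise $\tr(\omega)\subseteq\m$, so that $(R:_Q\omega)=(\m:_Q\omega)$.

The next lemma is a standard use of canonical duality; see \cite{HIW} for the Gorenstein case.

\begin{lem}\label{lemext}
If $M$ and $M\otimes_RM^{\ast}$ are torsion-free, then $\Ext^1_R(M,\omega M)=0$.
\end{lem}

\begin{proof}
Write $(-)^{\dagger}=\Hom_R(-,\omega)$ and $N=M^{\ast}$. The surjection $\omega\otimes_RM\to\omega M$ has torsion kernel, so $(\omega M)^{\dagger}\cong(\omega\otimes_RM)^{\dagger}\cong N$. Hence $N^{\dagger}\cong\omega M$.

Take an exact sequence $0\to\Omega\to F\to M\to0$ with $F$ free, and let $P$ be the kernel of $F\otimes_RN\to M\otimes_RN$. The surjection $\Omega\otimes_RN\to P$ has torsion kernel, so $P^{\dagger}\cong(\Omega\otimes_RN)^{\dagger}$. Since $M\otimes_RN$ is maximal Cohen--Macaulay, $(F\otimes_RN)^{\dagger}\to P^{\dagger}$ is surjective. By adjunction, $\Hom_R(F,N^{\dagger})\to\Hom_R(\Omega,N^{\dagger})$ is surjective, as required.
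\end{proof}

In the following proof, the idea of splitting off a cyclic summand after completion comes from \cite[\S2]{CDKMS}, where it is applied to modules with $\Ext^1_R(M,M)=0$. That vanishing is not available here, and we use the canonical trace to produce the summand.

\begin{thm}\label{thmtrace}
Let $R$ be a one-dimensional local domain with a canonical module, and let $M$ be a nonfree torsion-free module. If $M\otimes_RM^{\ast}$ is torsion-free, then $\ft\subseteq\fb(M)$. In particular,
\[
\beta(M)\leq\dim_k\m/(\m^2+\ft).
\]
\end{thm}

\begin{proof}
Suppose $\ft M^{+}\nsubseteq\m M$. Then there are $g\in(\m:_Q\omega)$, $w\in\omega$ and $x\in M^{+}$ such that, with $c=gw\in\m$, the element $y=cx$ of $M$ is not in $\m M$. Choose a maximal submodule $M'$ of $M$ with $y\notin M'$.

Claim 1. Some $\theta\in\End_R(M)$ induces on $M/\m M$ the projection onto $k\overline y$ with kernel $M'/\m M$.

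Proof of Claim 1. We have $\m wx\subseteq\omega M$ and $M/M'\cong k$. So there is a homomorphism $M\to M_Q/\omega M$ that kills $M'$ and sends $y$ to the class of $wx$. By Lemma \ref{lemext}, it lifts to a homomorphism $\varphi\colon M\to M_Q$. Set $\theta=g\varphi$. Since $g\omega M\subseteq\m M$, we get $\theta(M')\subseteq\m M$ and $\theta(y)\in y+\m M$. As $M=M'+Ry$, the claim follows.

Claim 2. The completion $\widehat M$ has a direct summand isomorphic to a quotient ring $D$ of $\widehat R$, where $D$ is a discrete valuation ring with uniformizer $c$ and $R\to D$ is injective.

Proof of Claim 2. The subring $\widehat R[\theta]$ of $\End_{\widehat R}(\widehat M)$ is commutative and module-finite over $\widehat R$, so it is a finite product of local rings. Therefore the idempotent of Claim 1 lifts to an idempotent $\varepsilon\in\widehat R[\theta]$. By Nakayama's lemma, the summand $\varepsilon(\widehat M)$ is nonzero and generated by $\varepsilon(y)$. Thus it is isomorphic to a quotient ring $D$ of $\widehat R$. For $b\in\m$ we have $by=c(bx)\in cM$, so $b\varepsilon(y)\in c\,\varepsilon(\widehat M)$. Hence the maximal ideal of $D$ is $cD$. Every nonzero element of $R$, in particular $c$, is a non zero-divisor on $\widehat M$, and so on $D$. This proves the claim.

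Now $D\otimes_RM^{\ast}$ is a direct summand of the completion of $M\otimes_RM^{\ast}$. So $c$ is a non zero-divisor on it, and it is a free $D$-module. Reducing modulo $c$, we see that its rank is $\mu(M^{\ast})$. Passing to the fraction field of $D$, which contains $Q$, we see that its rank is also the rank of $M^{\ast}$. Therefore $M^{\ast}$ is free, and $M$ is free by Remark \ref{rmkdual}. This is a contradiction.
\end{proof}

\begin{cor}\label{corNG}
Let $R$ be a one-dimensional nearly Gorenstein local domain, and let $M$ be a nonfree torsion-free Burch module. Then $M\otimes_RM^{\ast}$ has nonzero torsion.
\end{cor}

\begin{proof}
Here $\ft=\m$ and $\beta(M)>0$, so Theorem \ref{thmtrace} applies.
\end{proof}

Theorem \ref{thmA}(iii) follows from Corollary \ref{corNG} and Remark \ref{rmkburch}. The corollary applies in particular to one-dimensional almost Gorenstein domains; see \cite[6.1]{HHS}.

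\section{Some examples of Burch ideals for which the conjecture fails}

We prove Theorem \ref{thmB} in two steps. First we construct a nearly Gorenstein domain $A$ with fractional ideals $Y\subsetneq Z$ that have the same dual $N$, and whose tensor products with $N$ are torsion-free. Then we adjoin square roots to $A$ and combine $Y$ and $Z$ into one Burch ideal.

The shape of $A$, a subring of $L[\![t]\!]$ given by subspaces of a number field $L$ in degrees one and two, is modelled on the Gorenstein rings of \cite{CGI}. The subspaces we use come from a cubic form over a finite field.

Fix $e\in\{2,4\}$ and set $p=2e+3$, so that $p$ is $7$ or $11$. The value $e=2$ will give part (i) of Theorem \ref{thmB}, and $e=4$ will give part (ii). Set $H=\FF_{p^2}$, and define $\phi\colon H\to\FF_p$ by $\phi(y)=\Trace(y^3)$, where $\Trace$ is the field trace.

\begin{lem}\label{lemcubic}
We have $\phi(-y)=-\phi(y)$ for all $y\in H$. For each nonzero $c\in H$, the function $y\mapsto\phi(y)+\phi(c-y)$ takes every value in $\FF_p$.
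\end{lem}

\begin{proof}
The first assertion is clear. For $y=c/2+v$, the function equals $2\phi(c/2)+3\Trace(cv^2)$. Now $v\mapsto\Trace(cv^2)$ is a nondegenerate binary quadratic form over $\FF_p$, and such a form represents every element of $\FF_p$.
\end{proof}

\begin{setup}\label{setup}
Let $L=\QQ(\sqrt[p]{2},\sqrt[p]{3},\sqrt[p]{5})$. Each of the primes $2,3,5$ is unramified in the field generated by the preceding radicals, so $[L:\QQ]=p^3$ by Eisenstein's criterion. Thus $L$ is graded by $(\mathbb Z/p)^3$ with one-dimensional components. We identify this group with $\FF_p\oplus H$. Choose nonzero elements $h$ of degree $(1,0)$ and $f_y$ of degree $(\phi(y),y)$ for $y\in H$, with $f_0=1$. The elements $h^jf_y$, for $0\leq j<p$ and $y\in H$, form a basis of $L$.

Set $K=L(\!(t)\!)$ and $\fc=t^3L[\![t]\!]$. In what follows, colons of fractional ideals are taken in the fraction field. A \emph{monomial of degree $i$} is a nonzero rational multiple of some $h^jf_yt^i$. We write $\sim$ for equality up to a nonzero rational factor, and we read exponents of $h$ modulo $p$. Lemma \ref{lemcubic} gives:
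\begin{equation}\label{eqrule}
\begin{gathered}
f_yf_{-y}\sim1\ \text{ for all }y;\\
\text{if }c\neq0\text{ and }j\in\FF_p,\text{ then }h^jf_c\sim f_yf_{c-y}\text{ for some }y.
\end{gathered}
\end{equation}
For $\Delta\subseteq\FF_p$, define $\QQ$-subspaces of $L$ by
\[
V(\Delta)=\langle h^jf_y\mid j\in\Delta\rangle\qquad\text{and}\qquad W(\Delta)=\langle h^jf_y\mid j\in\Delta\text{ or }y\neq0\rangle.
\]
We write $[i,j]$ for the image of $\{i,i+1,\dots,j\}$ in $\FF_p$, and abbreviate $V([i,j])$, $W([i,j])$ and $V(\{j\})$ to $V[i,j]$, $W[i,j]$ and $V(j)$. For nonempty $\Delta$ and $\Delta'$, we get from \eqref{eqrule} and the grading that
\begin{equation}\label{eqprod}
V(\Delta)V(\Delta')=W(\Delta+\Delta')\qquad\text{and}\qquad V(\Delta)W(\emptyset)=L.
\end{equation}
It follows that
\[
A=\QQ+V[0,e]\,t+W[0,2e]\,t^2+\fc
\]
is a subring of $L[\![t]\!]$, and that the ideal of $A$ generated by the elements $f_yt$ is
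\[
N=V(0)\,t+W[0,e]\,t^2+\fc.
\]
Set $x=h^{e/2}$ and $U=[0,e]\setminus\{e/2\}$, so that $U=\{0,2\}$ or $U=\{0,1,3,4\}$. Note that $U+\{0,1\}=[0,e+1]$, and that $U+U=[0,8]$ if $e=4$. Define
\[
Y=\sum_{u\in U}Ah^u\qquad\text{and}\qquad Z=Y+Ax.
\]
Finally, set $S=A$ if $e=2$. If $e=4$, let $S$ be the subring of $A$ consisting of the series in which the coefficient of the basis monomial $xt$ is zero.

Both $A$ and $S$ are finite over $\QQ[\![t^3]\!]$. They are complete one-dimensional local domains with residue field $\QQ$ and fraction field $K$. By \eqref{eqprod}, their maximal ideals $\m_A$ and $\m_S$ are generated by the monomials of degree one that they contain. Note also that $\m_S$ is an ideal of $A$.
\end{setup}

\begin{lem}\label{lemcolon}
The following hold.
\begin{enumerate}[\rm(i)]
\item $Y=\sum_{u\in U}Sh^u=\sum_{u\in U}\QQ h^u+V[0,2e]\,t+t^2L[\![t]\!]$. Moreover, $Z=Y\oplus\QQ x$ and $\m_AZ\subseteq Y$.
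\item $(S:Y)=(A:Y)=(A:Z)=N$.
\item $(A:N)=Z$, and $(S:N)=Y$ if $e=4$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) In degree one, use $U+[0,e]=[0,2e]$ and, for $e=4$, the facts that $V(U)t\subseteq S$ and $U+U=[0,8]$. In degree two, use $U+[0,2e]=\FF_p$. The remaining assertions follow from this description of $Y$.

(ii) As $(A:Y)=\bigcap_{u\in U}h^{-u}A$, it suffices to decide which monomials $h^jf_yt^i$ belong to $(A:Y)$. None does if $i\leq0$. All do if $i\geq3$, or if $i=2$ and $y\neq0$.

For $i=1$, the condition is that $j+U$ avoids $\FF_p\setminus[0,e]=-[1,e+2]$. This means $-j\notin[1,e+2]+U=[1,2e+2]$, that is, $j=0$.

For $i=2$ and $y=0$, the condition is that $j+U$ avoids $\{-1,-2\}$. This means $-j\notin\{1,2\}+U=[1,e+2]$, that is, $j\in[0,e]$.

Thus $(A:Y)=N$. Clearly $xN\subseteq A$. The degree one part of $YN$ is $V(U)t$, so $YN\subseteq S$. This proves (ii).

(iii) By (ii), $Z\subseteq(A:N)$. As before, it suffices to show that each monomial $\nu=h^jf_ct^i$ with $\nu V(0)t\subseteq A$ lies in $Z$. This is clear for $i\geq2$, and $i<0$ is impossible because $\dim_{\QQ}V(0)>1$. If $i=1$, then $\nu f_{-c}t\sim h^jt^2$ lies in $A$, so $j\in[0,2e]$ and $\nu\in Z$. Suppose $i=0$. We have
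\[
f_cf_y\sim h^{\phi(c)-\phi(-y)-\phi(c+y)}f_{c+y}.
\]
If $c\neq0$, this exponent takes every value as $y$ varies, by Lemma \ref{lemcubic}. That contradicts $\nu V(0)\subseteq V[0,e]$. So $c=0$, and $\nu t\in A$ gives $j\in[0,e]$. Hence $(A:N)=Z$.

If $e=4$, then $Y\subseteq(S:N)\subseteq Z$. Also $x\notin(S:N)$, because $t\in N$ and $xt\notin S$. So $(S:N)=Y$ by (i).
\end{proof}

\begin{lem}\label{lemtf}
The multiplication maps $Y\otimes_SN\to K$ and $Z\otimes_SN\to K$ are injective.
\end{lem}

\begin{proof}
The $S$-modules $Y$ and $Z$ are generated by the $h^u$ with $u$ in $U$ and in $[0,e]$, respectively. We treat both at once. Consider an element $\sum_uh^u\otimes n_u$ with $\sum_uh^un_u=0$. Splitting each $n_u$ according to degree, we may assume that the $n_u$ all lie in $V(0)t$, all lie in $W[0,e]t^2$, or all lie in $\fc$.

In the first case every $n_u$ is zero, because the sum of the spaces $h^uV(0)=V(u)$ is direct.

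For the third case, set $P=W(\emptyset)t^2+\fc$. Then $hP=P\subseteq S$, and $P\cdot V(0)t=\fc$ by \eqref{eqprod}. For $b\in P$ and $n\in N$ we have $h^u\otimes bn=h^ub\otimes n=1\otimes h^ubn$. Hence $\sum_uh^u\otimes n_u=1\otimes\sum_uh^un_u=0$.

In the second case we split further using the grading of $L$. It is then enough to prove that $h^u\otimes\nu=h^{u'}\otimes\nu'$ whenever $\nu,\nu'\in N$ are monomials of degree two with $h^u\nu=h^{u'}\nu'$. For this it suffices to find $n\in N$ with $\nu/n\in S$ and $\nu'/n\in S$, for then
\[
h^u\otimes\nu=h^u(\nu/n)\otimes n=h^{u'}(\nu'/n)\otimes n=h^{u'}\otimes\nu'.
\]
Write $\nu\sim h^jf_ct^2$ and $\nu'\sim h^{j'}f_ct^2$. If $c=0$, then $j,j'\in[0,e]$, and $n=f_yt$ works for any $y\neq0$. If $c\neq0$, then \eqref{eqrule} gives $y$ with $\nu/h^{u'}=\nu'/h^u\sim f_yf_{c-y}t^2$. Exchanging $y$ and $c-y$ if necessary, we may assume $y\neq0$. Take $n=f_{c-y}t$. Then $\nu/n\sim h^{u'}f_yt$ and $\nu'/n\sim h^uf_yt$ both lie in $S$.
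\end{proof}

\begin{lem}\label{lemomega}
The module $\omega_A=A+Ah$ is a canonical module of $A$. The ring $A$ has type two, and $\tr(\omega_A)=\m_A$. If $e=4$, then $\omega_S=\omega_A+\QQ h^8t$ is a canonical module of $S$, and $(\omega_S:A)=\omega_A$.
\end{lem}

\begin{proof}
Let $B$ be $A$ or $S$. By local duality, $\Hom_{\QQ}(K/B,\QQ)$ is a canonical module of $B$. Let $\lambda\colon K\to\QQ$ take the coefficient of $h^{p-1}t^2$. Each linear functional on $K$ that kills $\fc$ has the form $\lambda(\xi\cdot-)$ for a unique $\xi\in K$. So
\[
\omega_B=\{\xi\in K\mid\lambda(\xi B)=0\}
\]
is a canonical module of $B$. This description also gives $(\omega_S:A)=\omega_A$.

A series lies in $\omega_B$ if and only if each of its monomials $\nu$ satisfies $h^{-1}t^2/\nu\notin B$. For $B=A$ we obtain
\[
\omega_A=\QQ+\QQ h+V[0,e+1]\,t+W[0,2e+1]\,t^2+\fc=A+Ah,
\]
which needs two generators. For $e=4$ and $B=S$, there is one more monomial, namely $h^{-1}t^2/(h^2t)\sim h^8t$.

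Finally, $V[0,e-1]t\subseteq(A:\omega_A)$, so $\tr(\omega_A)$ contains $V[0,e]t$, which generates $\m_A$. As $A$ is not Gorenstein, $\tr(\omega_A)=\m_A$.
\end{proof}

We now carry out the second step. Fix $r\geq1$ and distinct prime numbers $q_1,\dots,q_r$, and set $a_i=\sqrt{q_it^3}$. No nonempty product of distinct $q_i$ is a square in $L$, since $[L:\QQ]$ is odd. Comparing leading coefficients, we see that no nonempty product of distinct $q_it^3$ is a square in $K$. So the elements $a_\sigma=\prod_{i\in\sigma}a_i$, for $\sigma\subseteq\{1,\dots,r\}$, form a $K$-basis of the field $K(a_1,\dots,a_r)$. Define
\[
R=S\oplus\bigoplus_{\sigma\neq\emptyset}Aa_\sigma\qquad\text{and}\qquad I_0=Y\oplus\bigoplus_{\sigma\neq\emptyset}Za_\sigma.
\]
Since $t^3A\subseteq t^3Z\subseteq\fc$, the set $R$ is a ring and $I_0$ is a fractional ideal of $R$. The ring $R$ is a domain that is finite over $S$. So it is complete, local and one-dimensional, with maximal ideal $\m=\m_S\oplus\bigoplus_{\sigma\neq\emptyset}Aa_\sigma$. Consider the ideals
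\[
I=t^3I_0\qquad\text{and}\qquad J=t^3xR.
\]

\begin{prop}\label{propex}
With this notation, the following hold.
\begin{enumerate}[\rm(i)]
\item $(R:I_0)=NR=\bigoplus_\sigma Na_\sigma$, and $I\otimes_RI^{\ast}$ is torsion-free.
\item $I$ is a Burch ideal, $J\nsubseteq I$, and $(I:_RJ)=(\m I:_R\m J)$.
\item $\mu(I)=e+r$, $\beta(I)\geq r$, and $\mu\big((I+\m J)/\m J\big)\leq e$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Suppose $\sum_\sigma\xi_\sigma a_\sigma$, with $\xi_\sigma\in K$, multiplies $Y$ into $R$. Then each $\xi_\sigma$ lies in $(A:Y)=N$. Conversely, $NI_0\subseteq R$ by Lemma \ref{lemcolon}(ii). Hence
\[
(R:I_0)\subseteq\bigoplus_\sigma Na_\sigma\subseteq NR\subseteq(R:I_0).
\]
Consider the natural maps
\[
I_0\otimes_SN\longrightarrow I_0\otimes_RNR\longrightarrow K(a_1,\dots,a_r).
\]
The first is surjective. The composite is a direct sum of copies of the maps in Lemma \ref{lemtf}, so it is injective. Therefore the second map is injective. Since $I\cong I_0$, this proves (i).

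(ii) and (iii). By Lemma \ref{lemcolon}(i), we have $x\notin I_0$ and $\m x\subseteq I_0$, and $I_0$ is generated by the $e+r$ elements
\[
h^u\quad(u\in U),\qquad xa_1,\ \dots,\ xa_r.
\]
The component of $\m I_0$ at $a_\emptyset=1$ is contained in $tL[\![t]\!]$. Its component at $a_i$ is contained in $\m_SZ+AY+t^3Z\subseteq Y$. So the listed generators are linearly independent modulo $\m I_0$, and $\mu(I)=e+r$.

In particular, $\m J\subseteq I$ and $\m J\nsubseteq\m I$, which gives (ii) by Remark \ref{rmkburch}. The map $\m\to I_0/\m I_0$ given by multiplication by $x$ kills $\fb(I_0)$, and its image has dimension at least $r$. So $\beta(I)\geq r$. Finally, $(I+\m J)/\m J\cong I_0/\m x$ is generated by the $e$ elements $h^u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The properties common to both parts are contained in Proposition \ref{propex}.

(i) Take $e=2$. Then $R\cong A[X_1,\dots,X_r]/(X_1^2-q_1t^3,\dots,X_r^2-q_rt^3)$ is free over $A$, and its closed fiber $\QQ[X_1,\dots,X_r]/(X_1^2,\dots,X_r^2)$ is Gorenstein. So $\omega_A\otimes_AR$ is a canonical module of $R$; see \cite[3.3.14]{BH}. Trace ideals commute with flat base change. Hence, by Lemma \ref{lemomega}, $R$ has type two and $\tr(\omega_R)=\m_AR$. Thus $R/\tr(\omega_R)$ is the closed fiber. Theorem \ref{thmtrace} now gives $\beta(I)\leq r$, and Theorem \ref{thmA}(i) shows that $(I+\m J)/\m J$ is not cyclic. Proposition \ref{propex}(iii) completes the proof of (i).

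(ii) Take $e=4$ and $r=1$, and write $a=a_1$. By Proposition \ref{propex}(i) and Lemma \ref{lemcolon}(iii),
\[
\big(R:(R:I_0)\big)=(S:N)\oplus(A:N)a=Y\oplus Za=I_0.
\]
So $I$ is reflexive.

It remains to compute the canonical trace. The pairing on $K(a)$ that takes the coefficient of $a$ in a product identifies the canonical module $\Hom_S(R,\omega_S)$ of $R$ with
\[
\omega_R=(\omega_S:A)\oplus\omega_Sa=\omega_A\oplus\omega_Sa.
\]
Let $g=h^jf_yt$, where $j\in[0,3]$, and where $j\in\{0,3\}$ if $y=0$. Then $g$ and $gh$ lie in $\m_S$, so $g\omega_A\subseteq S$. Also $g\cdot h^8t\in A$, so $g\omega_S\subseteq A$. Therefore $g\omega_R\subseteq R$, and $\tr(\omega_R)$ contains $g$ and $gh$. Up to scalars, these elements are all the monomials of degree one in $S$. Hence $\tr(\omega_R)$ contains $\m_SR=\m_S\oplus\m_Sa$.

Moreover, $xta\,\omega_R\subseteq Aa+\fc\subseteq R$, so $xta\in\tr(\omega_R)$. Thus $\tr(\omega_R)$ contains $\m_S\oplus\m_Aa$, which has colength two in $R$. By Corollary \ref{corNG}, $R$ is not nearly Gorenstein. So $R/\tr(\omega_R)$ has length exactly two.
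\end{proof}

We end by noting that the residue field $\QQ$ is not essential to the failure of the conjecture.

\begin{rmk}
Let $R$ and $I$ be as above, and let $k$ be any field of characteristic zero. The ring $T=R\otimes_{\QQ[\![t^3]\!]}k[\![t^3]\!]$ is complete, local and flat over $R$, with maximal ideal $\m T$ and residue field $k$. Lech \cite{Le} proved that every complete local ring of positive depth containing a field is the completion of a local domain. So $T=\widehat{R'}$ for some one-dimensional local domain $R'$. As $IT$ is $\m T$-primary, the ideal $I'=IT\cap R'$ satisfies $I'T=IT$. Colon ideals, duals and tensor products commute with the faithfully flat maps $R\to T\leftarrow R'$, and these maps preserve depth and numbers of generators. Hence $I'$ is a Burch ideal for which Conjecture \ref{HWC} fails, over a domain with residue field $k$.

We have not decided whether such an ideal exists over a numerical semigroup ring, nor whether a reflexive one can be generated by three elements.
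\end{rmk}

\begin{thebibliography}{CDKMS}

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[Bu]{Bu} L. Burch, \emph{On ideals of finite homological dimension in local rings}, Proc. Cambridge Philos. Soc. 64 (1968), 941--948.

\bibitem[CDKMS]{CDKMS} O. Celikbas, S. Dey, T. Kobayashi, H. Matsui and A. Sadeghi, \emph{Two theorems on the vanishing of Ext}, arXiv:2308.08999.

\bibitem[CGTT]{CGTT} O. Celikbas, S. Goto, R. Takahashi and N. Taniguchi, \emph{On the ideal case of a conjecture of Huneke and Wiegand}, arXiv:1710.07398.

\bibitem[CK]{CK} O. Celikbas and T. Kobayashi, \emph{On a class of Burch ideals and a conjecture of Huneke and Wiegand}, arXiv:2005.12652. Numbering refers to the version of May 2020.

\bibitem[CGI]{CGI} L. W. Christensen, A. Gerko and S. B. Iyengar, \emph{Some non-principal rigid ideals in Gorenstein domains of dimension one}, arXiv:2608.21666.

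\bibitem[CHKV]{CHKV} A. Corso, C. Huneke, D. Katz and W. Vasconcelos, \emph{Integral closure of ideals and annihilators of homology}, arXiv:math/0401306.

\bibitem[DE]{DE} H. Dao and D. Eisenbud, \emph{Burch index, summands of syzygies and linearity in resolutions}, arXiv:2208.05427.

\bibitem[DKT]{DKT} H. Dao, T. Kobayashi and R. Takahashi, \emph{Burch ideals and Burch rings}, Algebra Number Theory 14 (2020), 2121--2150.

\bibitem[DK]{DK} S. Dey and T. Kobayashi, \emph{Vanishing of (co)homology of Burch and related submodules}, arXiv:2201.01023.

\bibitem[HHS]{HHS} J. Herzog, T. Hibi and D. I. Stamate, \emph{The trace of the canonical module}, Israel J. Math. 233 (2019), 133--165.

\bibitem[HIW]{HIW} C. Huneke, S. B. Iyengar and R. Wiegand, \emph{Rigid ideals in Gorenstein rings of dimension one}, Acta Math. Vietnam. 44 (2019), 31--49.

\bibitem[HW]{HW} C. Huneke and R. Wiegand, \emph{Tensor products of modules and the rigidity of Tor}, Math. Ann. 299 (1994), 449--476.

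\bibitem[Le]{Le} C. Lech, \emph{A method for constructing bad Noetherian local rings}, Lecture Notes in Math. 1183, Springer, 1986, 241--247.

\bibitem[Ph]{Ph} S. Pham, \emph{A counterexample to the Huneke--Wiegand conjecture}, arXiv:2609.07615.

\bibitem[SH]{SH} I. Swanson and C. Huneke, \emph{Integral closure of ideals, rings, and modules}, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
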